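\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Exact Block Representations of Gammoids and Universal Network Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit $D\times D$ matrices $X_{ij}$ over any fixed finite field, for $i,j\in[n]$, with
$D=O(r^7\log n)$ and the following property. For every bipartite graph with matching number
$\nu\le r$, the block matrix with $X_{ij}$ on the edges and $0$ elsewhere has rank exactly $D\nu$.
This gives exact multilinear representations of transversal matroids and gammoids in deterministic
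polynomial time. It also gives one deterministic network code, of polynomial block length, that attains
the min-cut in every network and under every pattern of link failures. The corresponding problem for
scalar representations remains open.
\end{abstract}

\section{Introduction}

Put independent random field elements on the edges of a bipartite graph. With high probability, every
submatrix of the resulting matrix has rank equal to the matching number of its
pattern~\cite{Edm67,Lov79}. Many constructions rest on this fact. It gives linear representations of
transversal matroids and gammoids, which are basic tools in parameterized
algorithms~\cite{Marx09,KW20}. It also underlies random linear network coding~\cite{KM03,HMK06}, which
attains the min-cut although no node knows the network. In these applications exponentially many rank
conditions must hold at once, and so a deterministic matching algorithm does not by itself remove the
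randomness.

Two derandomization questions result. The first asks for a polynomial-time representation of a given
transversal matroid or gammoid. For transversal matroids, the known exact constructions take
quasipolynomial time~\cite{LMPSZ18}, or time exponential in the rank~\cite{MPRS20}. The second asks for an
efficient deterministic network code that is fixed in advance of the topology. The algorithm
of~\cite{JSC05} needs the network and a list of the failure patterns, and its running time grows with the
length of that list. The deterministic universal codes of~\cite{HJVX11} have exponential complexity in
general.

Recently, Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26} put bipartite matching in NC by
replacing each edge with an explicit block built from subspace designs. Kopparty and Saraf~\cite{KS26} gave
smaller blocks. Koana and Kumabe~\cite{KK26} adapted these to obtain \emph{almost} multilinear
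representations, in which ranks are correct up to a factor $1-\delta$, and derandomized the kernel for Odd
Cycle Transversal.

In this note we remove the error. This answers the second question with vector-linear codes, and the first
with multilinear representations, or alternatively with representations over a skew field. It does not
answer the first question in its original form, which asks for $1\times 1$ blocks over a commutative field.

\subsection{The Construction}\label{sec:construction}

Fix a prime power $q$. For matrices $X_{ij}$ of a common size, indexed by $i,j\in[n]$, and a pattern
$E\subseteq[n]\times[n]$, let $X_E$ be the block matrix whose $(i,j)$ block is $X_{ij}$ if $(i,j)\in E$ and
$0$ otherwise. Let $\nu(E)$ be the matching number of $E$, viewed as a bipartite graph.

Let $n\ge 2$ and $1\le r\le n$. Set
$$d=2r^2,\qquad k=rd,\qquad e=rd^2 .$$
Let $K$ be a finite extension of $\F_q$ of degree $O(\log n)$ that contains an element $\gamma$ of
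multiplicative order at least $k+d$, and nonzero elements $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$
lying in $2n$ different cosets of $\langle\gamma\rangle$. An explicit choice is given in the appendix. The
blocks are defined in three steps.

\paragraph{Step 1.}
Let $Z_i(Y)=\prod_{t=0}^{k-1}(Y-\alpha_i\gamma^t)$. Define $\Gamma_{ij}\in K^{d\times d}$ by
$$\Gamma_{ij}[a,t]=(\beta_j\gamma^t)^a\cdot Z_i(\beta_j\gamma^t),\qquad 0\le a,t<d .$$

\paragraph{Step 2.}
Let $K'$ be the extension of $K$ of degree $d$, with a fixed basis over $K$. Let $M(c)\in K^{d\times d}$ be
the matrix of multiplication by $c\in K'$, and let $\Phi\in K^{d\times d}$ be the matrix of the Frobenius
map $y\mapsto y^{|K|}$. By Lemma~\ref{lem:division} below, there is a unique way to write
$\Gamma_{ij}=\sum_{b=0}^{d-1}M(c_{ijb})\Phi^b$ with $c_{ijb}\in K'$. For an indeterminate $v$, define
$$\Lambda_{ij}(v)=\sum_{b=0}^{d-1}v^b\,M(c_{ijb})\,\Phi^b\ \in K[v]^{d\times d}.$$

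\paragraph{Step 3.}
Let $L=K(\xi)$ be the extension of $K$ of degree $e$, with a fixed basis over $\F_q$. Obtain $X_{ij}$ from
$\Lambda_{ij}(\xi)$ by replacing each entry with the matrix, over $\F_q$, of multiplication by that entry.
Thus $X_{ij}\in\F_q^{D\times D}$, where
$$D=d\cdot e\cdot[K:\F_q]=O(r^7\log n).$$

\begin{theorem}\label{thm:main}
For every $E\subseteq[n]\times[n]$,
$$D\cdot\min(\nu(E),r)\ \le\ \rank X_E\ \le\ D\cdot\nu(E).$$
Each $X_{ij}$ can be computed deterministically from $n,r,i,j$ in time $\mathrm{poly}(r,\log n)$.
\end{theorem}

The blocks do not depend on $E$. Taking $r=n$, we get one block matrix that has the generic rank on all
$2^{n^2}$ patterns. If the blocks for $q=2$ are read as integer $0/1$ matrices, the theorem also holds over
$\mathbb{Q}$. Indeed, an odd minor is nonzero, and the upper bound holds for arbitrary blocks.

Section~\ref{sec:applications} derives the consequences for matroids, network codes and secret sharing.
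Section~\ref{sec:lower} shows that over $\F_2$ the block size must be $\Omega(r\log(n/r))$, so the
polynomial dependence on $r$ cannot be avoided.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries: Runs of Zeros and a Division Ring}

For $\theta\in K^*$ and $1\le\ell\le k$, the \emph{run} of length $\ell$ at $\theta$ is the set
$\{\theta,\theta\gamma,\dots,\theta\gamma^{\ell-1}\}$. It has $\ell$ elements. Runs at different points
among the $\alpha_i$ and $\beta_j$ are disjoint.

The first lemma is the folded Wronskian bound of Guruswami and Kopparty~\cite{GK16}, with runs of unequal
lengths as in~\cite{KS26}.

\begin{lemma}\label{lem:runs}
Let $W\subseteq K[Y]$ be a linear space of dimension $w\ge1$, consisting of polynomials of degree at most
$\Delta<k+d$. Consider pairwise disjoint runs of lengths $\ell_1,\dots,\ell_u$. If for each run some nonzero
element of $W$ vanishes on it, then
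$$\sum_{h=1}^u(\ell_h-w+1)\le w\Delta .$$
\end{lemma}

\begin{proof}
For a basis $f_1,\dots,f_w$ of $W$, let
$$R(Y)=\det\big(f_a(\gamma^bY)\big)_{1\le a\le w,\ 0\le b<w}.$$
Its degree is at most $w\Delta$. A change of basis multiplies $R$ by a nonzero constant.

Choose a basis of monic polynomials with distinct degrees $\delta_1,\dots,\delta_w$. The coefficient of
$Y^{\delta_1+\dots+\delta_w}$ in $R$ is then the Vandermonde determinant of
$\gamma^{\delta_1},\dots,\gamma^{\delta_w}$. These elements are distinct, because $\gamma$ has order greater
than $\Delta$. Hence $R\neq0$.

Suppose a nonzero $f\in W$ vanishes on the run of length $\ell$ at $\theta$. In a basis containing $f$, the
row of $f$ is zero at $Y=\theta\gamma^t$ for every $0\le t\le\ell-w$. So the run contains at least
$\ell-w+1$ roots of $R$. Summing over the disjoint runs proves the lemma.
\end{proof}

The second lemma describes a classical cyclic division algebra. Let
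$$\mathcal{R}=\Big\{\sum_{b\ge0}v^bM(c_b)\Phi^b\ :\ c_b\in K',\text{ finitely many nonzero}\Big\}
\subseteq K[v]^{d\times d},$$
and let $\cD\subseteq K(v)^{d\times d}$ consist of the quotients $G/g$ with $G\in\mathcal{R}$ and
$0\ne g\in K[v^d]$.

\begin{lemma}\label{lem:division}
\leavevmode
\begin{enumerate}
\item Every matrix in $K^{d\times d}$ can be written uniquely as $\sum_{b=0}^{d-1}M(c_b)\Phi^b$ with
$c_b\in K'$.
\item $\cD$ is a division ring.
\item A block matrix with all its blocks in $\cD$ has rank, over $K(v)$, divisible by $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero polynomial $\sum_{b<d}c_by^{|K|^b}$ has degree less than $|K'|$, so it does not vanish on all of
$K'$. Hence the map $(c_b)\mapsto\sum_bM(c_b)\Phi^b$ is injective. It is a $K$-linear map between spaces of
dimension $d^2$, which proves the first item.

Since $\Phi M(c)=M(c^{|K|})\Phi$, the set $\mathcal{R}$ is a ring. Since $\Phi^d=I$, it contains $v^dI$. So
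$\cD$ is an algebra over the field $K(v^d)$, of dimension at most $d^2$. The leading coefficient in $v$ of a
nonzero $G\in\mathcal{R}$ is $M(c)\Phi^b$ for some $c\neq0$. This coefficient is invertible, so
$\det G\ne0$. Thus $\cD$ is a finite-dimensional algebra without zero divisors, and therefore a division
ring.

For the third item, if some block is nonzero then it has an inverse in $\cD$. Use it as a pivot. The Schur
complement again has all its blocks in $\cD$, and its rank is smaller by exactly $d$. Induction finishes the
proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The running time is checked in the appendix. Here we prove the two rank bounds.

\paragraph{The upper bound.}
By K\H{o}nig's theorem, some $\nu(E)$ block rows and block columns together contain all the nonzero blocks
of $X_E$. Each of them contributes at most $D$ to the rank.

For the lower bound, put $s=\min(\nu(E),r)$ and assume $s\ge1$. Choose a matching of size $s$ in $E$, and
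keep only its $s$ block rows and $s$ block columns. From now on $E$ denotes this $s\times s$ pattern, which
has a perfect matching. We must show that $X_E$ is invertible. We go through the three steps of the
construction, beginning with an independence property of the polynomials $Z_i$.

\begin{lemma}\label{lem:indep}
Let $I\subseteq[n]$ with $|I|\le r$. For each $i\in I$, let $P_i=Z_iA_i$, where $A_i\in K[Y]$ is nonzero and
$\deg A_i<d$. Then the $P_i$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
Otherwise, take a minimal dependent subfamily. It has $w+1$ members and spans a space of dimension $w$, for
some $1\le w<r$. Each member $P_i$ vanishes on the run of length $k$ at $\alpha_i$. By
Lemma~\ref{lem:runs},
$$(w+1)(k-w+1)\le w(k+d-1).$$
Therefore $k\le w(d-1)+w^2-1<(r-1)d+r^2\le rd=k$, which is absurd.
\end{proof}

\paragraph{Step 1: the rank of $\Gamma_E$ exceeds $(s-1)d$.}
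The rows of $\Gamma_E$ are indexed by pairs $(i,a)$ with $0\le a<d$. Let $a_0=d-2s+1$. We claim that the
rows with $a\le a_0$ are linearly independent.

Suppose a nontrivial combination of these rows is zero. Let $A_i(Y)$ be the polynomial whose coefficient of
$Y^a$ is the multiplier of row $(i,a)$. Put $P_i=Z_iA_i$, and for each block column $j$ put
$$Q_j=\sum_{i:\,(i,j)\in E}P_i .$$
The entry of the combination in column $(j,t)$ is $Q_j(\beta_j\gamma^t)$. So $Q_j$ vanishes on the run of
length $d$ at $\beta_j$.

Let $I=\{i:A_i\neq0\}$ and $w=|I|$, so that $1\le w\le s$. Let $W$ be the span of the $P_i$ with $i\in I$.
By Lemma~\ref{lem:indep}, $W$ has dimension $w$, and $Q_j$ is a nonzero element of $W$ whenever $j$ has a
neighbour in $I$. The perfect matching provides $w$ such indices $j$.

Apply Lemma~\ref{lem:runs} with $\Delta=k+a_0$, to the $w$ runs of length $k$ at the points $\alpha_i$ with
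$i\in I$, and the $w$ runs of length $d$ at these points $\beta_j$. We get
$$w(k-w+1)+w(d-w+1)\le w(k+a_0).$$
This says that $a_0\ge d-2w+2\ge d-2s+2$, contrary to the definition of $a_0$. The claim follows, and so
\begin{equation}\label{eq:almost}
\rank\Gamma_E\ \ge\ s(a_0+1)\ =\ sd-2s(s-1)\ >\ (s-1)d .
\end{equation}

\paragraph{Step 2: $\Lambda_E(v)$ is invertible.}
We have $\Lambda_E(1)=\Gamma_E$, and substituting a value for $v$ cannot increase the rank. By
\eqref{eq:almost}, the rank of $\Lambda_E(v)$ over $K(v)$ exceeds $(s-1)d$. All its blocks lie in $\cD$, so
by Lemma~\ref{lem:division} its rank is a multiple of $d$. Hence the rank is $sd$.

\paragraph{Step 3: $X_E$ is invertible.}
By Step 2, $\det\Lambda_E(v)$ is a nonzero polynomial in $K[v]$. Its degree is at most $sd(d-1)<e$. The
element $\xi$ has degree $e$ over $K$, so it is not a root, and $\Lambda_E(\xi)$ is invertible over $L$.
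Replacing the entries by multiplication matrices is a unital ring homomorphism, and so it preserves
invertibility. This completes the proof. \qed

\subsection{Relationship to earlier work}

The two main ingredients of the proof are known. What is new here is their combination and its
consequences.
\begin{itemize}
\item Step 1 is the argument of Kopparty and Saraf~\cite{KS26}, which builds on~\cite{CGGRT26}, in the
folded form that they indicate. In particular, the use of one long run for each row and one short run for
each column is theirs, as is Lemma~\ref{lem:indep}. Koana and Kumabe~\cite{KK26} used this argument to bound
ranks from below. We keep track of the additive loss, which is less than one block.

\item Step 2 rounds the rank up to a multiple of the block size by moving into a division algebra. This
idea is due to Ivanyos, Qiao and Subrahmanyam~\cite{IQS17,IQS18}, and has its roots in Amitsur's theorem on
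generic matrices. Their algorithm goes on to choose constants that suit one given matrix. We round each
block separately, and specialize at an element of large degree. Neither operation looks at $E$, and this is
why one choice serves all patterns.

\item Polynomial-size hitting lists for noncommutative rational formulas over $\mathbb{Q}$ were recently
announced in~\cite{OAI26}. In such a list, the successful tuple may depend on the formula. The applications
below need one tuple that succeeds on all patterns together.
\end{itemize}

\section{Gammoids, network codes and secret sharing}\label{sec:applications}

A \emph{multilinear representation} with block size $D$ of a matroid with rank function $\rho$ assigns $D$
column vectors to each element, so that the vectors assigned to any set $J$ span a space of dimension exactly
$D\rho(J)$~\cite{SA98}. For the transversal matroid of a bipartite graph $E$ with $\nu(E)\le r$, the block
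columns of $X_E$ are such a representation. To see this, apply Theorem~\ref{thm:main} to the edges incident
with $J$.

We pass from matchings to paths by the classical correspondence of Ingleton and Piff~\cite{IP73}. Let $G$ be
a loopless directed graph on a vertex set $V\subseteq[n]$ with $|V|\le r$. For $S,T\subseteq V$, let
$\kappa(S,T)$ be the maximum number of vertex-disjoint paths from $S$ to $T$, where a single vertex counts as
a path. Let $A$ be the $V\times V$ block matrix with $X_{uu}$ in position $(u,u)$ for each vertex $u$, with
$X_{uw}$ in position $(u,w)$ for each arc $u\to w$, and with $0$ elsewhere.

\begin{theorem}\label{thm:paths}
The matrix $A$ is invertible, and for all $S,T\subseteq V$,
$$\rank\big(A^{-1}[S,T]\big)=D\cdot\kappa(S,T).$$
\end{theorem}

\begin{proof}
The pattern of each principal block submatrix $A[U,U]$ contains the diagonal. By Theorem~\ref{thm:main},
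all these submatrices, including $A$, are invertible. The block submatrix $A^{-1}[S,T]$ describes the
following map on row vectors: given $b$ supported on $S$, solve $xA=b$ and output $x_T$.

For the lower bound, take $\kappa(S,T)$ disjoint paths. Let $S'\subseteq S$ be the set of their first
vertices and $T'\subseteq T$ the set of their last vertices. Send each $u\in V\setminus T'$ to its successor
if $u$ is on one of the paths, and to itself otherwise. This is a bijection onto $V\setminus S'$, and hence a
perfect matching in the pattern of $A[V\setminus T',V\setminus S']$. So this submatrix is invertible. Now
suppose that $b$ is supported on $S'$ and that $x_{T'}=0$. Then
$$x_{V\setminus T'}\cdot A[V\setminus T',V\setminus S']=0 ,$$
so $x=0$ and $b=0$. The map is therefore injective on a space of dimension $D\kappa(S,T)$.

For the upper bound, Menger's theorem gives a set $C$ of $\kappa(S,T)$ vertices that meets every path from
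$S$ to $T$. Let $R$ be the set of vertices reachable from $S\setminus C$ in $G-C$, and let
$U=V\setminus(R\cup C)$. Then $S\cap U=\emptyset$, $T\subseteq U\cup C$, and no arc goes from $R$ to $U$. The
block columns of $xA=b$ indexed by $U$ read
$$x_U\cdot A[U,U]+x_C\cdot A[C,U]=0 .$$
Thus $x_U$, and with it $x_T$, is a linear function of $x_C$. The rank is at most $D|C|$.
\end{proof}

The \emph{gammoid} of $G$ with source set $S$ is the matroid with rank function $T\mapsto\kappa(S,T)$,
possibly restricted to a subset of $V$.

\begin{corollary}\label{cor:gammoid}
Given a directed graph with $N\ge2$ vertices and a set of sources, one can compute in deterministic
polynomial time a multilinear representation over $\F_q$ of the gammoid, with block size $O(N^7\log N)$.
\end{corollary}

\begin{proof}
Take $n=r=N$, and output $A^{-1}[S,V]$.
\end{proof}

The proof of Theorem~\ref{thm:paths} uses only that square patterns with a perfect matching give invertible
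matrices. By Step 2, it applies equally to the blocks $\Lambda_{ij}(v)$. In that case the blocks of $A^{-1}$
lie in $\cD$, and they form an ordinary representation of the gammoid over the skew field $\cD$.

\paragraph{Network codes.}
Consider a network with at most $r$ directed links, each with a distinct identifier in $[n]$. Parallel links
are allowed, and self-loops are not. Some links are \emph{input links}: they have no tail, and each is fed a
message $b_f\in\F_q^D$. Every link $f$ carries a row vector $x_f\in\F_q^D$, according to the rule
\begin{equation}\label{eq:code}
x_f=
\begin{cases}
b_f\,X_{ff}^{-1} & \text{if $f$ is an input link,}\\[3pt]
-\Big(\sum_{g\text{ entering the tail of }f}x_g\,X_{gf}\Big)X_{ff}^{-1} & \text{otherwise.}
\end{cases}
\end{equation}
To apply this rule, a node needs only $n$, $r$ and the identifiers of its own links. A failed link is
treated as carrying $0$, which amounts to deleting it.

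\begin{corollary}\label{cor:network}
In every such network the equations \eqref{eq:code} have a unique solution. Let $S$ be the set of input
links, and let $T$ be any set of links. The map from $(b_f)_{f\in S}$ to $(x_f)_{f\in T}$ has rank
$D\lambda$, where $\lambda$ is the maximum number of link-disjoint paths from $S$ to $T$. In particular, the
map is injective whenever the min-cut between $S$ and $T$ equals $|S|$.
\end{corollary}

\begin{proof}
Let $G$ be the line graph of the network. Its vertices are the links, and it has an arc $g\to f$ when $g$
enters the tail of $f$. The equations \eqref{eq:code} say that $xA=b$. Vertex-disjoint paths in $G$ are
link-disjoint paths in the network. Now apply Theorem~\ref{thm:paths}.
\end{proof}

In an acyclic network, \eqref{eq:code} is evaluated in topological order. As in~\cite{HMK06}, a receiver can
learn its linear map from an initial transmission of unit vectors. So every receiver with a sufficient
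min-cut decodes at full rate and with zero error, whatever the topology is and whichever links have failed.

\paragraph{Secret sharing.}
Fix a vertex $u_0$ with $\kappa(S,\{u_0\})=1$, and let the other vertices be the participants. Call a set $T$
of participants \emph{qualified} if $\kappa(S,T\cup\{u_0\})=\kappa(S,T)$. Choose $b$ uniformly among the
vectors supported on $S$, and let $x=bA^{-1}$. The secret is $x_{u_0}$, and participant $u$ receives $x_u$.

By Theorem~\ref{thm:paths}, adding $u_0$ to a qualified set leaves the rank unchanged, so the set determines
the secret. Adding $u_0$ to any other set raises the rank by exactly $D$, so the secret is uniform and
independent of that set's shares. This is the standard construction of an ideal scheme from a
representation~\cite{Bri89,SA98}, and here it runs in deterministic polynomial time. Its perfect privacy
depends on the ranks being exact.

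\section{A lower bound on the block size}\label{sec:lower}

\begin{proposition}
Let $n\ge r\ge3$ and $t=\lfloor(r-1)/2\rfloor$. If matrices $X_{ij}\in\F_2^{D\times D}$ satisfy the rank
bounds of Theorem~\ref{thm:main}, then
$$D\ \ge\ \log_2\binom{n-1}{t}.$$
\end{proposition}

\begin{proof}
Every block is invertible. For $i<n$, put $Y_i=X_{ni}X_{ii}^{-1}X_{in}$. Let $J\subseteq[n-1]$ be nonempty
with $|J|\le r-1$. The pattern
$$\{(i,i),\ (i,n),\ (n,i)\ :\ i\in J\}$$
has a perfect matching on the index set $J\cup\{n\}$. The corresponding square block matrix is therefore
invertible, and so is its Schur complement $\sum_{i\in J}Y_i$.

Take $J$ to be the symmetric difference of two distinct $t$-subsets of $[n-1]$. We conclude that the sums
$\sum_iY_i$ over different $t$-subsets have different first rows. There are only $2^D$ possible rows.
\end{proof}

\appendix
\section{Computing the blocks}

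We use a theorem of Shoup~\cite{Sho90}. Given a finite field $F$ of characteristic $p$ and an integer $m$,
an irreducible polynomial of degree $m$ over $F$ can be found deterministically in time
$\mathrm{poly}(p,m,\log|F|)$. Recall that $q$ is fixed.

Let $K_0$ be the smallest extension of $\F_q$ with more than $k+d$ elements. It has $O(r^3)$ elements, so a
generator $\gamma$ of $K_0^*$ can be found by exhaustive search. Its order is at least $k+d$.

Let $m$ be the least positive integer with $|K_0|^m\ge2n$, and construct $K=K_0(\theta)$ of degree $m+1$ over
$K_0$. Then $[K:\F_q]=O(\log(nr))=O(\log n)$. Take the first $2n$ monic polynomials of degree $m$ over $K_0$
in lexicographic order, and let $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ be their values at $\theta$.
These values are nonzero, since $\theta$ has degree $m+1$. If the ratio of two of them were in $K_0$, then
the two monic polynomials would be proportional, and hence equal. So the values lie in different cosets of
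$K_0^*=\langle\gamma\rangle$. Each value is read off from the digits of its index.

The fields $K'$ and $L$ have degrees $d$ and $e$ over $K$, and are also constructed by Shoup's algorithm. The
entries of $\Gamma_{ij}$ are products of $\mathrm{poly}(r)$ elements of $K$. The coefficients $c_{ijb}$ are
found by solving one linear system over $K$ in $d^2$ unknowns. Step 3 is arithmetic in $L$. The total time
for one block $X_{ij}$ is $\mathrm{poly}(r,\log n)$.

\end{document}
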